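\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\title{Stable and Gaussian limit theorems for the stochastic heat equation with superlinear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

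\begin{abstract}
We determine the fluctuations of the spatial averages of the solution to $\partial_tu=\frac12\partial_x^2u+u^\gamma\dot W$ on the line, where $\dot W$ is a Gaussian space-time white noise, $u(0,\cdot)=1$ and $1<\gamma<3/2$. For $\gamma>7/6$ the central limit theorem holds with the usual normalization, and for $\gamma=7/6$ it holds with a logarithmic correction. For $\gamma<7/6$ it fails: at every fixed time the limit is a totally skewed stable law of index $(2\gamma-1)/(3-2\gamma)$. In the last two cases the size of the limit is determined by the rate at which the mean of the solution decreases. The proofs combine scaling, association and an ergodic theorem for the high peaks of the solution.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} stochastic heat equation, spatial averages, stable laws, strict local martingales, association.

\tableofcontents

\section{Introduction}

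A basic question about a stochastic PDE with homogeneous data is how its solution fluctuates when it is averaged over a large region. The model case is
\begin{equation}\label{she}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\sigma(u)\dot W,\qquad u(0,\cdot)=1,
\end{equation}
with $\dot W$ a space-time white noise on $\R_+\times\R$, and the statistic of interest is
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-\E u(t,x)\big)\,dx .
\]
For Lipschitz $\sigma$ with $\sigma(1)\ne0$, Huang, Nualart and Viitasaari \cite{HNV} proved a quantitative central limit theorem (CLT) for $F_R(t)/\sqrt R$. Their argument rests on three facts:
\begin{itemize}
\item[(i)] $F_R(t)$ is a square integrable stochastic integral;
\item[(ii)] its variance is asymptotic to $2R\int_0^t\E[\sigma(u(s,0))^2]ds$;
\item[(iii)] the moments of the Malliavin derivative of $u$ are dominated by the heat kernel.
\end{itemize}

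Gaussian fluctuations have since proved very robust. They persist for noises colored in space \cite{HNVZ,CKNP} and for H\"older continuous coefficients \cite{MP}. For the parabolic Anderson model $\sigma(u)=u$, Nualart, Xia and Zheng \cite{NXZ} obtained rates of convergence even when the noise is colored in time, by replacing martingale arguments with second-order Poincar\'e inequalities. Stable limits are known to appear when the noise itself is stable \cite{JM}, or when time grows together with the window \cite{BMR}.

The Gaussian results above all assume that $\sigma$ grows at most linearly. One may ask whether this is a limitation of the method, so that a Gaussian noise with short-range correlations always produces Gaussian averages at a fixed time. We show that it does not, and we find the exact threshold and the limit laws for power coefficients.

\begin{hyp}\label{h1}
$\sigma(u)=u^\gamma$ for $u\ge0$, with $1<\gamma<3/2$.
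\end{hyp}

This is the range in which Mueller \cite{M91} proved non-explosion on a compact spatial domain; see Krylov \cite{Kr} for integrable data on the line. Explosion is possible for $\gamma>3/2$ \cite{M00}, and the endpoint was settled by Salins \cite{Sa}. For data that do not decay, the results of \cite{CH,CFHS} allow logarithmic corrections to linear growth, so we first have to construct the solution.

By a \emph{solution} we mean a nonnegative, continuous, adapted field such that $\sup_{t\le T,\,x\in\R}\E u(t,x)<\infty$ for all $T$ and, for all $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{weak}
\langle u(t),\psi\rangle=\langle u(0),\psi\rangle+\frac12\int_0^t\langle u(s),\psi''\rangle ds+\int_0^t\!\int_\R u(s,x)^\gamma\psi(x)W(ds,dx).
\end{equation}

\begin{theorem}\label{thm1}
Under Hypothesis \ref{h1}, equation \eqref{she} has a unique solution. Its mean $m(t)=\E u(t,x)$ is locally Lipschitz on $(0,\infty)$, and for every $t>0$ the right derivative exists and
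\[
J(t):=-m'(t+)>0 .
\]
Moreover, for $t>0$ and $p>0$, $\E[u(t,x)^p]<\infty$ if and only if $p<4\gamma-3$.
\end{theorem}

Thus the solution loses mass in the mean, as does the diffusion $dX=X^\gamma dB$ (see \cite{DS}). Since $4\gamma-3<2\gamma$, the integral in (ii) is infinite, and this approach to the CLT is closed. Set
\begin{equation}\label{exps}
a=\frac1{2\gamma-2},\qquad b=a-1>0,\qquad \alpha=1+\frac2b=\frac{2\gamma-1}{3-2\gamma}.
\end{equation}
The conditions $\gamma<7/6$, $a>3$ and $\alpha<2$ are equivalent. Our main result is the following.

\begin{theorem}\label{main}
Assume Hypothesis \ref{h1} and fix $t>0$. As $R\uparrow\infty$, the following limits hold in law.

{\rm(1)} If $7/6<\gamma<3/2$, then $F_R(t)/\sqrt R\to\cN(0,\sigma_t^2)$ for some $\sigma_t\in(0,\infty)$.

{\rm(2)} If $\gamma=7/6$, then $F_R(t)/\sqrt{R\log R}\to\cN(0,c_\gamma J(t))$.

{\rm(3)} If $1<\gamma<7/6$, then $F_R(t)/R^{1/\alpha}\to Z_t$, where
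\[
\E e^{i\theta Z_t}=\exp\Big\{-c_\gamma J(t)|\theta|^\alpha\Big(1-i\,\mathrm{sgn}(\theta)\tan\frac{\pi\alpha}2\Big)\Big\}.
\]
Here $c_\gamma\in(0,\infty)$ depends only on $\gamma$. In cases {\rm(2)} and {\rm(3)} the convergence holds jointly at finitely many distinct times, and the limits are independent.
\end{theorem}

We call (1) the \textbf{Gaussian case}, (2) the \textbf{critical case} and (3) the \textbf{stable case}. Note that the dependence on $\gamma$ is not monotone. The CLT holds at $\gamma=1$, is destroyed by an arbitrarily small increase of the exponent, and returns when the noise is more superlinear.

The exponent $\alpha$ can be guessed as follows. By scaling, a peak of width $w$ feels noise and diffusion equally when its height is $w^{-a}$. Such a peak has mass $z=w^{-b}$, and in a time of order $w^2$ it loses a fixed fraction of its expected mass. If these peaks account for the loss rate $J(t)$, their number per unit length must be of order $J(t)w^2/z=J(t)z^{-\alpha}$.

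Section \ref{sec2} turns this accounting into two-sided bounds. A limit law requires more, namely that high peaks forget how they were formed. This is Proposition \ref{peaks}, the central step of the paper.

Several ideas come from earlier work. Controlling the solution through its total mass goes back to \cite{M91,Kr}. Association for \eqref{she} is from \cite{CKNP}, and it was applied to non-Lipschitz coefficients in \cite{MP}. Its use in limit theorems is due to Newman \cite{Ne} and, for stable laws, to Dabrowski and Jakubowski \cite{DJ}. The proof of Lemma \ref{green} is a version of the lower bound technique for Markov semigroups \cite{LS}.

\begin{remark}
In contrast with \cite{HNV,NXZ}, we obtain no rate of convergence. We use exact scaling and the independence of the noise on disjoint sets, and we do not treat colored noise or the endpoint $\gamma=3/2$.
\end{remark}

Section \ref{sec2} collects the preliminaries and proves Theorem \ref{thm1}. The Gaussian case is treated in Section \ref{sec3}, and the stable and critical cases in Section \ref{sec4}.

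\section{Preliminaries and technical lemmas}\label{sec2}

Let $(\cF_t)$ be the filtration of the noise. We write $p_t$ and $P_t$ for the heat kernel and semigroup, and $p^D_t$, $P_t^D$ for their Dirichlet versions on an open interval $D$. Put $q=2a/b>2$, so that $2\gamma=2+1/a$ and $1/a+2/q=1$.

The probability density $\kappa(x)=1/(\pi\cosh x)$ is comparable to $e^{-|x|}$ and satisfies $|\kappa''|\le\kappa$. We measure local mass by $\bar f=\kappa*f$, and $\cM$ denotes the set of locally bounded measurable $f\ge0$ with $\bar f(0)<\infty$. For $w>0$ and $k>1$, set
\begin{equation}\label{theta}
S_wf(x)=w^af(wx),\qquad \Theta_k(z)=z\wedge z^k\asymp\int_0^1h^{k-2}(z-h)_+dh .
\end{equation}
Thus $\|S_wf\|_1=w^b\|f\|_1$, and $\Theta_k$ is comparable to a convex function. Constants implied by $\lesssim$ and $\asymp$ may depend on $\gamma$, on fixed exponents, and locally uniformly on $t>0$. They never depend on $w$, $R$, $\eps$ or the initial function.

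\subsection{Construction of the solution}

For $f\in\cM$ and a bounded interval $D$, let $v_n$ be the solution on $D$ with initial function $f$, zero boundary values and Lipschitz coefficient $\sigma_n(z)=(z_+\wedge n)^\gamma$, extended by zero outside $D$. It depends only on the noise in $D$. These solutions agree until their supremum reaches the truncation level.

We use the standard comparison principle: for a Lipschitz coefficient, a solution on $D$ with zero boundary values stays below any solution with larger initial function and nonnegative boundary values.\footnote{See \cite{DP}, and \cite{JO} for the comparison of an interval with the line. The usual proof approximates the noise by a finite-dimensional one and applies It\^o's formula to the squared positive part of the difference. It only needs this positive part to vanish on the boundary.} In particular $v_n\ge0$.

For $k\ge q$, the inequalities of Young and H\"older give
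\begin{equation}\label{young}
\|p_r^2*(v^{1/a}h^2)\|_{k/2}\lesssim r^{1/q-1}\|v\|_1^{1/a}\|h\|_k^2 .
\end{equation}
Let $\tau$ be a stopping time up to which $\|v_n\|_1\le K$, and let $y(t)=\E[\|v_n(t)\|_k^k;t\le\tau]^{2/k}$. The Burkholder and Minkowski inequalities, with \eqref{young} for $h=v=v_n$, yield the \emph{linear} inequality
\begin{equation}\label{volt}
y(t)\le2\|P_t(f\1_D)\|_k^2+C_kK^{1/a}\int_0^t(t-s)^{1/q-1}y(s)ds .
\end{equation}

\begin{proposition}\label{basic}
The fields $v_n$ converge to a global solution $u^{D,f}$ on $D$. As $D\uparrow\R$, these increase to a field $u^f=u^{\R,f}$ that is continuous for $t>0$ and satisfies \eqref{weak}. Moreover:
\begin{itemize}
\item[\rm(i)] If $D\subset D'\subset\R$ and $f\le g$, then $u^{D,f}\le u^{D',g}$ and $\E[u^{D',g}(t)-u^{D,f}(t)]\le P^{D'}_tg-P^D_tf$.
\item[\rm(ii)] After a finite stopping time $\tau$, $u^f$ is the solution started from $u^f(\tau)$ with the shifted noise. The process $t\mapsto S_wu^f(w^2t)$ has the law of $u^{S_wf}$.
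\item[\rm(iii)] $\E u^f(t,x)\le C_*t^{-a/2}$, where $C_*$ depends only on $\gamma$.
\item[\rm(iv)] If $f\in L^1$, then $M_t=\|u^f(t)\|_1$ is a continuous local martingale with $\langle M\rangle_t=\int_0^t\|u^f(s)\|_{2\gamma}^{2\gamma}ds$, and $M_t\to0$ almost surely.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The mass $\|v_n\|_1$ is a supermartingale, so it reaches $K$ with probability at most $\|f\1_D\|_1/K$. Until then, \eqref{volt} bounds $\E\|v_n(t)\|_k^k$ for every $k\ge q$, uniformly in $n$. The usual maximal estimate for stochastic convolutions then shows that $\sup_{[0,T]\times D}v_n$ is tight. Hence there is no explosion.

For $\sigma_n$, the bound in (i) is an equality. Fatou's lemma and monotone convergence give (i) in general. Property (ii) holds on bounded intervals by pathwise uniqueness, and passes to the limit by (i).

\textbf{Step 2.} Fix $T$ and a cutoff $\psi\in C_c^\infty$, and let $v=u^{D,f}$ with $D$ large. Stop when the nonnegative local martingale $P^D_{T+1-t}v(t)(0)$ reaches $K$. This happens before $T$ with probability at most $P_{T+1}f(0)/K$. Until then, the mass of $v$ on any fixed compact set is $O(K)$. The field $\psi v$ solves
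\[
\partial_t(\psi v)=\tfrac12(\psi v)''-(\psi'v)'+\tfrac12\psi''v+\psi v^\gamma\dot W\quad\text{on }\R.
\]
The two forcing terms contribute $O(K)$ in $L^k$, since $\|p_r'\|_k\lesssim r^{-1+1/(2k)}$. Apply \eqref{young} with $h=\psi v$ and with $v$ restricted to the support of $\psi$. We obtain \eqref{volt} for $\psi v$, with a bounded source term.

So all local moments of the stopped field are bounded uniformly in $D$, and so are the local H\"older norms of the stochastic convolution. The forcing terms are smooth in the interior of $\{\psi=1\}$. Therefore $u^f$ is continuous for $t>0$, and also at $t=0$ if $f$ is continuous, and \eqref{weak} passes to the limit.

\textbf{Step 3.} Let $X_r=P^D_{3-r}v(r)(x)$ for $r\le2$. This is a nonnegative local martingale, and H\"older's inequality gives
\begin{equation}\label{cev}
d\langle X\rangle_r=\int p^D_{3-r}(x,y)^2v(r,y)^{2\gamma}dy\,dr\ge cX_r^{2\gamma}dr ,
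\end{equation}
with $c$ independent of $D$. Put $\beta=3-2\gamma\in(0,1)$. By It\^o's formula and Fatou's lemma,
\[
\E X_{r'}^\beta+c'\int_r^{r'}\E X_s\,ds\le\E X_r^\beta\qquad(r<r'\le2).
\]
As $\E X_s\ge(\E X_s^\beta)^{1/\beta}$, this forces $\E X_1^\beta\le C$ whatever $X_0$ is. Hence $\E v(3,x)\le\int_1^2\E X_sds\le C$. Scaling gives (iii).

\textbf{Step 4.} For (iv), use cutoffs $\psi(\cdot/n)\uparrow1$ in \eqref{weak}. The drift vanishes in $L^1$, and the maximal inequality shows that the convergence is locally uniform in time, in probability. Finally $\E M_t\le\int(P_tf\wedge C_*t^{-a/2})dx\to0$, because $a>1$.
\end{proof}

For integrable $f$, let $\tau_K=\inf\{t:M_t\ge K\}$.

\begin{lemma}\label{finite}
Let $\|f\|_1\le K$ and $t\le1$. Then
\begin{equation}\label{L2}
\E\langle M\rangle_{t\wedge\tau_K}\le C_K\|f\|_1^2\,t^{1/q},\qquad
\E\big[\|u^f(t)-P_tf\|_2^2;\,t<\tau_K\big]\le C_K\|f\|_1^2\,t^{1/q-1/2}.
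\end{equation}
For every integrable $f\in\cM$ and every $k\ge q$,
\begin{equation}\label{small}
\|f\|_1-\E\|u^f(1)\wedge1\|_1\lesssim\|f\|_1^{k/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|P_tf\|_k^2\lesssim\|f\|_1^2t^{1/k-1}$. By \eqref{volt}, Gronwall's lemma and Fatou's lemma,
\[
\E\big[\|u^f(t)\|_k^k;t<\tau_K\big]^{2/k}\le C_{K,k}\|f\|_1^2t^{1/k-1}.
\]
The case $k=q$, the inequality $\|v\|_{2\gamma}^{2\gamma}\le\|v\|_1^{1/a}\|v\|_q^2$ and It\^o's isometry give \eqref{L2}.

For \eqref{small} we may assume $\|f\|_1\le1/2$, and we take $K=1$. If $\|v\|_1\le1$, then $\|v\|_q\le\|v\|_k^\vartheta$ with $\vartheta=(1-1/q)/(1-1/k)\in[\frac12,1]$. So the norm of $\langle M\rangle_{1\wedge\tau_1}$ in $L^{k/2}(\Omega)$ is $O(\|f\|_1)$, and Burkholder's inequality gives $\PP(\tau_1\le1)\lesssim\|f\|_1^{k/2}$. Since $\|f\|_1=\E M_{1\wedge\tau_1}$, the left side of \eqref{small} is at most $\PP(\tau_1\le1)+\E[\|u^f(1)\|_k^k;\tau_1>1]$.
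\end{proof}

From now on $u=u^1$, and
\[
u_w(t)=S_wu(t)
\]
is its profile at time $t$ seen at scale $w$. It has the law of the solution started from the constant $w^a$, at time $t/w^2$.

\subsection{Associated random variables}

A family of random variables is \emph{associated} if any two bounded nondecreasing functions of finitely many of them have nonnegative covariance. The property is preserved by nondecreasing maps and by limits in law.

By \cite[Theorem A.4]{CKNP}, the solution of \eqref{she} is an associated space-time field when $\sigma$ is Lipschitz and nonnegative. The solution on $\R$ with coefficient $\sigma_n$ dominates $v_n$, and exceeds it by $1-P_t^D1$ in the mean. It therefore converges to $u(t,x)$ in probability. Consequently $u$ is associated, and stationary in space.

We use two results of Newman \cite{Ne} (see also \cite{NW}). First, square integrable associated variables satisfy
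\begin{equation}\label{newman}
\Big|\E e^{i\sum_j\theta_j\xi_j}-\prod_j\E e^{i\theta_j\xi_j}\Big|\le\sum_{j\ne l}|\theta_j\theta_l|\,\Cov(\xi_j,\xi_l).
\end{equation}
Second, a stationary associated sequence with $\sum_j\Cov(\xi_0,\xi_j)<\infty$ obeys the CLT, with this sum as limiting variance.

\subsection{Technical lemmas}

\begin{lemma}\label{mean}
For $s,t>0$ we have $0\le m(t)-m(t+s)\le as/(2t)$. The function $J(t)=-m'(t+)$ is well defined, right-continuous and strictly positive.
\end{lemma}

\begin{proof}
The solution started from the constant $\lambda^a$ has mean $\lambda^am(\lambda^2t)$. By Proposition \ref{basic}, $m\le1$ is nonincreasing, and for $\lambda>1$ the function $\lambda^am(\lambda^2t)-m(t)$ is nonnegative and nonincreasing. Nonnegativity says that $t^{a/2}m(t)$ is nondecreasing, which gives the first claim. Monotonicity says that $-t^{1+a/2}m'(t)$ has a nondecreasing version. So $J$ exists and is right-continuous.

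If $J(t_0)=0$, then $m$ is constant on $(0,t_0]$. For $0<r\le t_0/2$ the inequality $\E[u(t_0,0)|\cF_r]\le P_{t_0-r}u(r)(0)$ is then an equality. By Proposition \ref{basic}(iii), $X_r=P^D_{t_0-r}u^{D,1}(r)(0)$ is bounded by a deterministic constant on $[0,t_0/2]$, where $D=(-1,1)$.

But $X$ is a time-changed Brownian motion, and as in \eqref{cev} its clock runs at a rate bounded below while $X\ge X_0/2$. With positive probability a Brownian motion reaches any given level, in any given time, without falling below $X_0/2$. This is a contradiction.
\end{proof}

The next lemma says that a large local mass must be paid for by a loss in the mean. Write $\kappa_w=w^{-1}\kappa(\cdot/w)$.

\begin{lemma}\label{loss}
Let $f\le g$ in $\cM$, $d=u^g-u^f$ and $e=\E d$. For $\eps\in(0,1]$ put $s=C\eps^{-2/b}$, with $C$ a large constant. Then, for all $r\ge0$, $w>0$ and $y\in\R$,
\begin{equation}\label{loss0}
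\E\big(\overline{S_wd(r)}(y/w)-\eps\big)_+\lesssim\sqrt s\,w^a\,\big[\kappa_w*\big(P_{sw^2}e(r)-e(r+sw^2)\big)\big](y),
\end{equation}
and the function in parentheses on the right is nonnegative. In particular,
\begin{align}
\int_0^\infty\!\!\int_\R\E\big(\bar d(r,y)-\eps\big)_+dy\,dr&\lesssim\eps^{-3/b}\|g-f\|_1,\label{loss1}\\
\E\big(\bar u_w(t,0)-\eps\big)_+&\lesssim\eps^{-3/b}w^{a+2}.\label{loss2}
\end{align}
\end{lemma}

\begin{proof}
By scaling we take $w=1$ in \eqref{loss0}. Proposition \ref{basic} gives $\E[d(r+s)|\cF_r]\le P_sd(r)\wedge C_*s^{-a/2}$. Hence
\[
\E\big(P_sd(r)-C_*s^{-a/2}\big)_+\le P_se(r)-e(r+s).
\]
For $s\ge1$ we have $\kappa\le C'\sqrt s\,\kappa*p_s$, and therefore
\[
\bar d(r)\le C'C_*s^{-b/2}+C'\sqrt s\,\kappa*\big(P_sd(r)-C_*s^{-a/2}\big)_+ .
\]
The first term is at most $\eps$, which proves \eqref{loss0}. Integration in $y$ and $r$ gives \eqref{loss1}, because $\int_0^\infty(\|e(r)\|_1-\|e(r+s)\|_1)dr\le s\|g-f\|_1$. For \eqref{loss2}, take $f=0$ and $g=1$, and use Lemma \ref{mean}.
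\end{proof}

Conversely, a small local mass causes almost no loss and almost no high values.

\begin{lemma}\label{weaknoise}
For $f\in\cM$ and every $k>1$,
\[
V(f):=\int_0^1\big(P_1f(x)-\E[u^f(1,x)\wedge1]\big)dx\lesssim\Theta_k(\bar f(0)).
\]
\end{lemma}

\begin{proof}
Let $\mu=\bar f(0)$. As $V(f)\lesssim\mu$, we may assume $\mu<1$. Put $j=\frac12\log(1/\mu)$ and $f_j=f\1_{[-j,j]}$, so that $\|f_j\|_1\lesssim\sqrt\mu$. By monotonicity,
\[
V(f)\le V(f_j)+\int_0^1P_1(f-f_j)dx\le V(f_j)+Ce^{-j^2/4}\mu .
\]
The integrand defining $V$ is nonnegative on $\R$, so $V(f_j)$ is bounded by the left side of \eqref{small} for $f_j$. Both terms are thus smaller than any power of $\mu$, up to a constant.
\end{proof}

\begin{lemma}\label{tails}
For all $h,w>0$ and all integrable $f\in\cM$,
\begin{align}
\E(u_w(t,0)-h)_+&\lesssim h^{-2/a}w^{a+2},\label{tail}\\
\int_0^\infty\!\!\int_\R\E(u^f(r,x)-h)_+dx\,dr&\lesssim h^{-2/a}\|f\|_1 .\label{occ}
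\end{align}
For each $t>0$ there exist $L>1$ and $c>0$ such that, for all small $w$,
\begin{equation}\label{lower}
\Var\Big(\int_0^1\big(u_w(t,x)\wedge L-L^{-1}\big)_+dx\Big)\ge c\,w^{a+2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, it suffices to prove \eqref{tail} and \eqref{occ} for $h=1$. Note that $V(f)\ge\int_0^1\E(u^f(1,x)-1)_+dx$. Fix $k>1+3/b$. If $w^2>t/2$, then \eqref{tail} follows from $\E u_w\le w^a$. Otherwise, Lemma \ref{weaknoise}, \eqref{theta} and \eqref{loss2} give
\[
\E(u_w(t,0)-1)_+\lesssim\E\,\Theta_k\big(\bar u_w(t-w^2,0)\big)\lesssim w^{a+2}\int_0^1\eps^{k-2-3/b}d\eps .
\]
The same argument with \eqref{loss1} bounds the part $r\ge1$ of \eqref{occ}. The part $r\le1$ is at most $\|f\|_1$.

For the lower bound, let $Y=\int_0^1u_w(t,x)dx$. For small $w$,
\[
\tfrac12J(t)w^{a+2}\le w^a\big(m(t)-m(t+w^2)\big)\le\E V(u_w(t))\lesssim\E\,\Theta_3(\bar u_w(t,0))\lesssim\E\,\Theta_3(Y),
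\]
where the last step uses Jensen's inequality and stationarity. Split $Y=Y_1+Y_2+Y_3$ according to $z=z\wedge L^{-1}+(z\wedge L-L^{-1})_++(z-L)_+$. By \eqref{tail},
\[
\E\,\Theta_3(Y_1)+\E\,\Theta_3(Y_3)\le\E(u_w\wedge L^{-1})^3+\E(u_w-L)_+\lesssim\big(L^{2/a-2}+L^{-2/a}\big)w^{a+2}.
\]
For large $L$ it follows that $\E Y_2^2\ge\E\,\Theta_3(Y_2)\gtrsim w^{a+2}$. Since $\E Y_2=O(w^{a+2})$ by \eqref{tail}, this proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and the claims on $m$ have been proved. The bounds \eqref{tail} and \eqref{lower} show that $\E(u(t,0)-h)_+\asymp h^{-2/a}$ for large $h$. So the moment threshold is $1+2/a=4\gamma-3$.

Let $\tilde u$ be any solution and $D=(-\ell,\ell)$. By localization and comparison, $\tilde u\ge u^{D,1}$. Test the difference against $\psi(x)=\cos(\pi x/2\ell)\1_D(x)$. The only positive part of the drift is $\frac\pi{4\ell}(\tilde u(s,\ell)+\tilde u(s,-\ell))$. Fatou's lemma gives $\E\langle\tilde u(t)-u^{D,1}(t),\psi\rangle\lesssim1/\ell$. Letting $\ell\to\infty$, we get $\tilde u=u$.
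\end{proof}

\section{The Gaussian case}\label{sec3}

In place of It\^o's isometry, we decompose covariances according to the time that remains before $t$. Let $\cG$ be the set of bounded, nondecreasing, $1$-Lipschitz functions $g$ on $\R_+$ with $g(0)=0$. For $g\in\cG$ and $k=0,1,\dots$, put
\[
w_k=2^{-k}\sqrt t,\qquad U_k^g(x)=\E\big[g(u(t,x))\,\big|\,\cF_{t-w_k^2}\big],\qquad\Delta_k^g=U^g_{k+1}-U^g_k .
\]
Then $U_k^g\le C_*w_k^{-a}$, and by orthogonality of martingale differences
\begin{equation}\label{orth}
\Cov\big(g(u(t,0)),\tilde g(u(t,y))\big)=\sum_{k\ge0}\E\big[\Delta_k^g(0)\Delta_k^{\tilde g}(y)\big].
\end{equation}

\begin{theorem}\label{cov}
Let $v(w)=w^{2-a}$ if $a>2$, and $v(w)=w^{-1/2}$ if $a\le2$. Uniformly in $g,\tilde g\in\cG$, $k\ge0$ and $y\in\R$,
\[
\big|\E[\Delta_k^g(0)\Delta_k^{\tilde g}(y)]\big|\lesssim v(w_k)\,e^{-|y|/w_k}.
\]
\end{theorem}

We first deduce the CLT from this estimate, and prove the estimate in Section \ref{sec32}.

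\subsection{Proof of Theorem \ref{main} in the Gaussian case}

Here $a<3$, so $\sum_kw_kv(w_k)<\infty$. By \eqref{orth} and Theorem \ref{cov}, $\Var\int_0^R(u(t,x)\wedge H)dx\lesssim R$ uniformly in $H$. Letting $H\uparrow\infty$ removes the truncation.

The sequence $\xi_j=\int_j^{j+1}u(t,x)dx$ is stationary and associated, so its covariances are nonnegative. By the variance bound they are summable. Moreover $\Var\,\xi_0>0$, by \eqref{lower} and association. Newman's CLT gives (1), with $\sigma_t^2=2\sum_{j\in\mathbb Z}\Cov(\xi_0,\xi_j)$. \qed

\subsection{Proof of Theorem \ref{cov}}\label{sec32}

Fix $\eta\in(0,1)$. For $f\in\cM$ and $g\in\cG$, let $U(x)=\E[g(u^f(1,x))|\cF_{3/4}]$, and define $\tilde U$ with $\tilde g$. We claim that
\begin{equation}\label{onestep}
|\Cov(U(0),\tilde U(y))|\lesssim e^{-|y|}\big[\Theta_{2-\eta}(\bar f(0))+\Theta_{2-\eta}(\bar f(y))\big].
\end{equation}
For $j\ge1$, define $U_{(j)}(x)$ like $U(x)$ but with the solution on $D_j=(x-j,x+j)$. Put $U_{(0)}=0$ and $\delta_j=U_{(j)}-U_{(j-1)}\ge0$, so that $U=\sum_j\delta_j$.

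There are two bounds on $\delta_j$. First, $\delta_j\le C$ by Proposition \ref{basic}(iii). Proposition \ref{basic}(i) and the reflection principle then give
\[
\E\delta_j(x)^2\lesssim\E\delta_j(x)\le P_1f(x)-P_1^{D_{j-1}}f(x)\lesssim e^{-j^2/8}\bar f(x).
\]
Second, $\delta_j(x)\lesssim1\wedge M_{3/4}$, where $M$ is the mass of the solution started from $f\1_{D_j}$. By \eqref{L2} with $K=1$,
\[
\E\delta_j(x)^2\lesssim\|f\1_{D_j}\|_1^2\lesssim e^{2j}\bar f(x)^2 .
\]
The first bound if $\bar f(x)\ge1$, and a weighted geometric mean of the two otherwise, yield $\E\delta_j(x)^2\lesssim e^{-4j}\Theta_{2-\eta}(\bar f(x))$. The variables $\delta_i(0)$ and $\tilde\delta_j(y)$ are independent when $i+j\le|y|$. Applying the Cauchy--Schwarz inequality to the remaining pairs proves \eqref{onestep}.

Now let $w=w_k$, condition on $\cF_{t-w^2}$, and rescale by $S_w$. The function $z\mapsto w^ag(w^{-a}z)$ belongs to $\cG$. Hence
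\[
\big|\E[\Delta_k^g(0)\Delta_k^{\tilde g}(y)]\big|\lesssim e^{-|y|/w}w^{-2a}\,\E\,\Theta_{2-\eta}\big(\bar u_w(t-w^2,0)\big).
\]
This settles $k=0$. For $k\ge1$, by \eqref{theta}, Jensen's inequality and \eqref{tail}, the last expectation is at most a constant times
\[
\int_0^1h^{-\eta}\big(w^a\wedge h^{-2/a}w^{a+2}\big)dh .
\]
If $a>2$, choose $\eta<1-2/a$; the integral is $O(w^{a+2})$. If $a\le2$, choose $\eta=1/(2a)$; the integral is $O(w^{2a-1/2})$. \qed

\section{The stable and critical cases}\label{sec4}

In this section $a\ge3$. The following proposition states that high peaks have a universal distribution, and that time enters only through their intensity $J(t)$.

\begin{proposition}\label{peaks}
Let $n\ge1$, $g\in\cG$, and let $F:\R_+\to\mathbb C$ be of class $C^2$ with $F(0)=F'(0)=0$. Put $\varphi(f)=F\big(\int_0^ng(f(x))dx\big)$. There is a constant $c(\varphi)$ such that, for every $t>0$,
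\[
\lim_{w\downarrow0}w^{-a-2}\,\E\varphi(u_w(t))=c(\varphi)J(t).
\]
\end{proposition}

Its proof is postponed to Section \ref{sec42}.

\subsection{Proof of Theorem \ref{main} in the stable and critical cases}

\subsubsection{The stable case}

\textbf{Step 1: reduction to independent blocks.} Let $w=R^{-1/(a+1)}$, so that $R^{-1/\alpha}=w^b$. For $\rho>0$ and $L\ge1$,
\[
R^{-1/\alpha}F_{\rho R}(t)=\int_{|x|\le\rho w^{-a-2}}\big(u_w(t,x)-\E u_w(t,x)\big)dx=X+X',
\]
where $X$ and $X'$ are the centered integrals of $u_w\wedge L$ and $(u_w-L)_+$. By \eqref{tail},
\[
\E|X'|\lesssim\rho L^{-2/a},\qquad\E(u_w\wedge L)^2\lesssim L^{1-2/a}w^{a+2}.
\]
By \eqref{orth} and Theorem \ref{cov}, the covariance function $C_L$ of $u_w(t)\wedge L$ satisfies
\[
0\le C_L(y)\lesssim w^{a+2}\sum_{r\in\{w_k/w\,:\,k\ge0\}}\min\big(r^{2-a}e^{-|y|/r},L^{1-2/a}\big).
\]
The integral in $y$ of a summand is $O(r^{3-a})$ for $r\ge1$, and $O_L(r\log(2/r))$ for $r\le1$. Since $a>3$, the variance of $X$ is bounded, so $X+X'$ is tight. For the same reason,
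\[
\int_\R C_L(y)\big(1\wedge|y|/n\big)dy\le\delta_L(n)\,w^{a+2},\qquad\lim_{n\to\infty}\delta_L(n)=0 .
\]

Cut the window into blocks of integer length $n$; the incomplete block is negligible in $L^1$. The integrals of $u_w\wedge L$ over the blocks are associated, and each has the law of $\xi=\int_0^n(u_w\wedge L)dx$. Their covariances over distinct pairs sum to $O(\rho\delta_L(n))$.

Take $F(z)=e^{i\theta z}-1-i\theta z$ and $g(z)=z\wedge L$ in Proposition \ref{peaks}, and set $\Psi_{n,L}(\theta)=c(\varphi)/n$. As $(\E\xi)^2\le n^2w^{2a}=o(w^{a+2})$, we have
\[
\E e^{i\theta(\xi-\E\xi)}=1+nJ(t)\Psi_{n,L}(\theta)w^{a+2}+o(w^{a+2}).
\]
Newman's inequality \eqref{newman} now gives
\begin{equation}\label{charf}
\limsup_{R\to\infty}\Big|\E e^{i\theta R^{-1/\alpha}F_{\rho R}(t)}-e^{2\rho J(t)\Psi_{n,L}(\theta)}\Big|\lesssim\rho\big(|\theta|L^{-2/a}+\theta^2\delta_L(n)\big).
\end{equation}

\textbf{Step 2: identification of the limit.} The right side of \eqref{charf} can be made arbitrarily small. By tightness, $R^{-1/\alpha}F_R(t)$ therefore converges in law to some $Z_t$, and $R^{-1/\alpha}F_{\rho R}(t)$ converges to $\rho^{1/\alpha}Z_t$.

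By \eqref{charf}, the law of $\rho^{1/\alpha}Z_t$ depends only on $\rho J(t)$, and these laws form a convolution semigroup in that parameter. Hence $Z_t$ is either zero or strictly $\alpha$-stable, with characteristic exponent proportional to $J(t)$. It is a limit of centered compound Poisson laws with positive jumps, distributed like $\xi$. So its L\'evy measure is carried by $(0,\infty)$. This proves (3) with some $c_\gamma\ge0$.

\textbf{Step 3: nondegeneracy.} Suppose $Z_t=0$. Take $\rho=1$ and $L$ as in \eqref{lower}. Any limit point of $(X,X')$ is an associated pair $(Y,-Y)$. Then $\Cov(\arctan Y,\arctan(-Y))\ge0$, so $Y$ is constant and $|\E e^{i\theta X}|\to1$.

On the other hand, $0\le\xi\le nL$, and $\Var\,\xi\ge cnw^{a+2}$ by \eqref{lower} and association. Hence $|\E e^{i\theta\xi}|^2\le1-\frac23\theta^2cnw^{a+2}$ for $|\theta|\le1/(nL)$. For such $\theta$, \eqref{newman} gives
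\[
\limsup_{R\to\infty}|\E e^{i\theta X}|\le e^{-c'\theta^2}+C\theta^2\delta_L(n),
\]
with $c'>0$ independent of $n$. For large $n$ and small $\theta\ne0$ this is less than $1$, a contradiction. \qed

\subsubsection{The critical case}

Now $a=3$ and $v(w)=1/w$. Fix an integer $K\ge1$, and slice the range of $u$ into bands:
\[
\omega_j=2^{-Kj},\qquad g_j(z)=\big(z\wedge\omega_{j+1}^{-3}-\omega_j^{-3}\big)_+,\qquad0\le j<j_R:=\Big\lceil\frac{\log_2R}{4K}\Big\rceil .
\]
The part of $u$ above the last band contributes $O(\sqrt R)$ to $F_R(t)$ in $L^1$, by \eqref{tail}. The part $u\wedge1$ contributes a variance $O(R)$, since its covariance function is $O(\sum_k\min(w_k^{-1}e^{-|y|/w_k},1))$. Both are negligible.

For each $j$, cut $[-R,R]$ into blocks of length $\omega_j$, and let $\xi_{j,i}$ be the integral of $g_j(u(t,\cdot))$ over the $i$-th block. The incomplete blocks contribute $O(1)$ in $L^1$. The $\xi_{j,i}$ are associated and bounded by $2^{3K}\sqrt R$.

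We bound their covariances, with constants independent of $K$. We have
\[
\E\Delta_k^{g_j}(0)^2\lesssim w_k^{-1}e_{jk},\qquad e_{jk}=\min\big(1,\ \omega_j/w_k,\ w_k/\omega_{j+1}\big).
\]
Indeed, the first entry comes from Theorem \ref{cov}. The second comes from $U_{k+1}^{g_j}\lesssim w_k^{-3}$ and $\E g_j(u)\lesssim\omega_j^2$. The third comes from $\E g_j(u)^2\lesssim\omega_{j+1}^{-1}$. Taking a geometric mean with Theorem \ref{cov}, we find
\[
\big|\E[\Delta_k^{g_j}(0)\Delta_k^{g_l}(y)]\big|\lesssim w_k^{-1}e^{-|y|/(2w_k)}(e_{jk}e_{lk})^{1/4}.
\]
Uniformly in $j$, geometric summation gives
\[
\sum_{l>j}\sum_k(e_{jk}e_{lk})^{1/4}\lesssim1,\qquad\sum_ke_{jk}^{1/2}\big(1\wedge w_k/\omega_j\big)\lesssim1 .
\]
The first sum controls the covariances between different bands, and the second those between different blocks of one band. So the covariances of all distinct pairs of the $\xi_{j,i}$ sum to $O(Rj_R)$.

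Scaling and Proposition \ref{peaks}, with $F(z)=z^2$, show that
\[
\frac{\Var\,\xi_{j,i}}{\omega_j}=\omega_j^{-5}\,\Var\int_0^1g_0(u_{\omega_j}(t,x))dx\longrightarrow A_KJ(t)\qquad(j\to\infty)
\]
for a constant $A_K$. Independent copies of the $\xi_{j,i}$ satisfy Lindeberg's condition at scale $\sqrt{R\log R}$, because of their uniform bound. With $s_K=A_K/(2K\log2)$, inequality \eqref{newman} yields
\[
\limsup_{R\to\infty}\Big|\E e^{i\theta F_R(t)/\sqrt{R\log R}}-e^{-\theta^2s_KJ(t)/2}\Big|\lesssim\theta^2/K .
\]
Comparing two values of $K$ as $\theta\to0$ shows that $(s_K)$ is a Cauchy sequence. This proves (2), with $c_\gamma=\lim s_K$.

It remains to see that $c_\gamma>0$. By association, variances are superadditive over bands and blocks. After rescaling, this gives $A_{lK}\ge lA_K$ for every integer $l\ge1$. Together with \eqref{lower}, it also gives $A_K>0$ when $2^{3K}\ge L^2$. Thus $c_\gamma\ge s_K>0$ for such $K$. \qed

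\subsubsection{Independence at distinct times}

Let $B_R$ denote the normalization in (2) or (3), so that $R=o(B_R^2)$. In both cases $F_R(t)/B_R$ was approximated in $L^1$ by the centered integral $X(t)$ of a truncation of $u(t)/B_R$, and $\Var X(t)=O(1)$.

Let $t<t'$. Only finitely many scales $k$ are involved in $\E[X(t')|\cF_t]$, so Theorem \ref{cov} gives $\Var\,\E[X(t')|\cF_t]=O(R/B_R^2)\to0$. Hence $\Cov(X(t),X(t'))\to0$. The variables $X(t)$, $t>0$, are associated, and \eqref{newman} completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of some auxiliary results}\label{sec42}

We prove Proposition \ref{peaks} in three stages. We first show that every solution of finite mass can grow into a peak of one fixed shape. This gives a version of the proposition that is integrated over time. Scaling then allows us to fix the time.

\subsubsection{Growth of a peak of prescribed shape}

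\begin{lemma}\label{minor}
For every $\eta>0$ there exist $N>2$ and $r,\delta>0$ such that, for every $f\in\cM$ with $\|f\|_1=1$,
\[
\PP\Big(\tau_N+r<\tau_{2N},\ \inf_{y\in\R}\|u^f(\tau_N+r)-Np_r(\cdot-y)\|_1\le\eta N\Big)\ge\delta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: some mass concentrates.} Let $z=\kappa*u^f$, $T=\inf\{t:\|z(t)\|_\infty\ge\eta_0\}$ and $\tau=T\wedge\tau_2$. We claim that $\PP(T<\infty,\,T\le\tau_2)\ge1/2$ for some $\eta_0>0$ depending only on $\gamma$. We may assume $T>0$.

Apply It\^o's formula to $z(t,y)^2$, use $|\kappa''|\le\kappa$, and integrate in $y$. This gives
\[
\|\kappa\|_2^2\,\E\langle M\rangle_{t\wedge\tau}\le\E\|z(t\wedge\tau)\|_2^2+\E\int_0^\tau\|z(s)\|_2^2ds .
\]
Up to time $\tau$ we have $\|z\|_2^2\le2\eta_0$ and $z^2=2\int_0^{\eta_0}(z-h)_+dh$. By Jensen's inequality and \eqref{occ}, it follows that $\E(M_\tau-1)^2\lesssim\eta_0^{1-2/a}$. Outside the event in the claim, $M_\tau\in\{0,2\}$. The claim follows for small $\eta_0$.

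\textbf{Step 2: the concentrated mass can be amplified.} Fix $N>2$ and $\ell\in(0,1)$, and restart at $T$. The total mass is at most $2$, and some interval of length $2\ell$ carries mass at least $x_0=c\eta_0\ell$. Translate this interval to $[-\ell,\ell]$. We show that, with probability bounded below in terms of $N$ and $\ell$,
\begin{equation}\label{amp}
\tau_N<\infty\quad\text{and}\quad\int_{|x|>3\ell}u^f(\tau_N,x)dx\le12 .
\end{equation}
Choose smooth functions $\psi,\chi$ with $\1_{[-\ell,\ell]}\le\psi\le\1_{[-2\ell,2\ell]}$ and $\1_{\{|x|>3\ell\}}\le\chi\le\1_{\{|x|>2\ell\}}$. Let $X=\langle u^f,\psi\rangle$ and $Y=\langle u^f,\chi\rangle$. Their martingale parts $X^\circ$ and $Y^\circ$ are orthogonal, since $\psi\chi=0$. Choose $t_0=t_0(N,\ell)$ so small that both drifts are at most $(x_0/4)\wedge1$ in absolute value up to time $t_0\wedge\tau_N$.

For $A>0$, let $\zeta$ be the minimum of $t_0$, $\tau_N$ and the time at which $\langle X^\circ\rangle$ reaches $2N/A$. Define
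\[
\frac{d\QQ}{d\PP}=\exp\Big(AX^\circ_\zeta-\frac{A^2}2\langle X^\circ\rangle_\zeta\Big),\qquad\text{so that}\quad\E\Big(\frac{d\QQ}{d\PP}\Big)^2\le e^{2NA}.
\]
Under $\QQ$, the process $X^\circ-A\langle X^\circ\rangle$ stopped at $\zeta$ is a martingale with bracket at most $2N/A$. For large $A$, it stays within $x_0/4$ of zero with $\QQ$-probability at least $3/4$. On that event $X\ge x_0/2+A\langle X^\circ\rangle$ up to time $\zeta$.

Since $X\le N$, the bracket cannot then reach $2N/A$. Since $d\langle X^\circ\rangle\ge c_\ell X^{2\gamma}dt$ by H\"older's inequality, we also have $\zeta<t_0$ if $A$ is large. So $\zeta=\tau_N$ on that event.

By orthogonality, $Y^\circ$ remains a local martingale under $\QQ$. Up to time $\zeta$ we have $0\le Y\le3+Y^\circ$, whence $\QQ(Y_\zeta>12)\le1/4$. Thus \eqref{amp} has $\QQ$-probability at least $1/2$. By the Cauchy--Schwarz inequality, its $\PP$-probability is at least $\frac14e^{-2NA}$.

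\textbf{Step 3: a narrow peak spreads like the heat kernel.} Restart at $\tau_N$ from a profile $f_1$ as in \eqref{amp}, and let $r\le1$. Then $\|P_rf_1-Np_r\|_1\lesssim1+N\ell/\sqrt r$. By \eqref{L2}, $\PP(\tau_{2N}\le r)\le C_Nr^{1/q}$.

On $\{|x|\le\Lambda\sqrt r\}$ we use \eqref{L2} and the Cauchy--Schwarz inequality. On the complement we use $\E u^{f_1}(r)\le P_rf_1$. The result is
\[
\E\big[\|u^{f_1}(r)-Np_r\|_1;\,r<\tau_{2N}\big]\le C\Big(1+\frac{N\ell}{\sqrt r}+Ne^{-\Lambda^2/2}\Big)+C_N\Lambda^{1/2}r^{1/(2q)}.
\]
Choose $N$ and $\Lambda$ large, then $r$ small, and then $\ell$ small, so that this is at most $\eta N/4$ and $C_Nr^{1/q}\le1/4$. This step then succeeds with probability at least $1/2$. The strong Markov property combines the three steps.
\end{proof}

\subsubsection{An ergodic theorem for the peaks}

It suffices to prove Proposition \ref{peaks} for real $F$ that vanish near $0$. Indeed, let $Y=\int_0^nu_w(t,x)dx$. Cutting off $F$ below the level $\eps$ changes $\E\varphi(u_w(t))$ by at most
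\[
C\,\E(Y\wedge\eps)^2\lesssim\int_0^\eps\E(Y-h)_+dh\lesssim\eps^{1-2/a}w^{a+2},
\]
by Jensen's inequality and \eqref{tail}. Here and below, constants may depend on $\varphi$.

For such $F$ there is $\eps_0\in(0,1)$ such that $\varphi(f)=0$ whenever $\bar f(0)\le\eps_0$. Also $|\varphi(f')-\varphi(f)|\lesssim\overline{f'-f}(0)$ for $f\le f'$. Consequently, for $f\le f'$ and $\eps\in(0,1]$,
\begin{equation}\label{phi}
|\varphi(f')-\varphi(f)|\lesssim\eps\big(\overline{f'}(0)-\tfrac{\eps_0}2\big)_++\big(\overline{f'-f}(0)-\eps\big)_+,\qquad|\varphi(f)|\lesssim\big(\bar f(0)-\tfrac{\eps_0}2\big)_+ .
\end{equation}
For integrable $f\in\cM$, define the translation invariant functional
\[
G(f)=\int_0^\infty\!\!\int_\R\E\varphi\big(u^f(r,y+\cdot)\big)dy\,dr .
\]
By \eqref{phi} and \eqref{loss1}, comparing $f$ and $f'$ with $f\wedge f'$,
\begin{equation}\label{Gcont}
|G(f)|\lesssim\|f\|_1,\qquad|G(f)-G(f')|\lesssim\eps\big(\|f\|_1+\|f'\|_1\big)+\eps^{-3/b}\|f-f'\|_1 .
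\end{equation}

\begin{lemma}\label{green}
As $\|f\|_1\to0$, the ratio $G(f)/\|f\|_1$ converges to a constant $c(\varphi)$, uniformly in the shape of $f$.
\end{lemma}

\begin{proof}
Let $c^+(x)$ and $c^-(x)$ be the supremum and the infimum of $G(f)/x$ over $\|f\|_1=x$. The integrand in $G$ vanishes as long as $M\le\eps_0$. So, for every stopping time $\tau\le\tau_{\eps_0}$,
\begin{equation}\label{harm}
G(f)=\E\,G(u^f(\tau)),\qquad\|f\|_1=\E M_\tau ,
\end{equation}
with the convention $u^f(\infty)=0$. Taking $\tau=\tau_{x'}$ shows that the intervals $[c^-(x),c^+(x)]$ are nested and shrink as $x\downarrow0$. We must show that their length tends to zero.

Fix $\eta\in(0,1)$, and take $N,r,\delta$ from Lemma \ref{minor}. Let $2Nx\le\eps_0$, and put $f_x=S_w(Np_r)$ with $w^b=x$. By scaling, for each $f$ of mass $x$ there is a stopping time $\tau\le\tau_{2Nx}$ such that, with probability at least $\delta$, $u^f(\tau)$ is within $\eta Nx$ of a translate of $f_x$ in $L^1$.

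The variable $c^+(2Nx)M_\tau-G(u^f(\tau))$ is always nonnegative. On that event, by \eqref{Gcont}, it is at least $c^+(2Nx)Nx-G(f_x)-\omega(\eta)Nx$, where $\omega(\eta)\to0$ as $\eta\to0$. Take expectations, use \eqref{harm}, and optimize over $f$:
\[
c^+(2Nx)-c^+(x)\ge\delta N\Big(c^+(2Nx)-\frac{G(f_x)}{Nx}-\omega(\eta)\Big).
\]
In the same way,
\[
c^-(x)-c^-(2Nx)\ge\delta N\Big(\frac{G(f_x)}{Nx}-c^-(2Nx)-\omega(\eta)\Big).
\]
Add the two inequalities and let $x\downarrow0$. The left sides tend to zero, so $c^+(0+)-c^-(0+)\le2\omega(\eta)$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection{Proof of Proposition \ref{peaks}}

Put $I_w(t)=w^{-a-2}\E\varphi(u_w(t))$ and $\varphi_{w,y}(f)=\varphi(w^af(y+w\,\cdot))$.

\textbf{Step 1: time averages.} We show that, for $0<t<t'$,
\begin{equation}\label{avg}
\lim_{w\downarrow0}\int_t^{t'}I_w(r)dr=c(\varphi)\big(m(t)-m(t')\big).
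\end{equation}
Let $A=[-R,R]$ with $R\ge1$, and let $f=\1_A$. By scaling, the Markov property, Lemma \ref{green} and dominated convergence,
\begin{align}
w^{-a-2}\int_t^{t'}\!\!\int_\R\E\varphi_{w,y}(u^f(r))\,dy\,dr&=w^{-b}\,\E\big[G(S_wu^f(t))-G(S_wu^f(t'))\big]\notag\\
&\longrightarrow c(\varphi)\big(\E M_t-\E M_{t'}\big).\label{fin}
\end{align}
Proposition \ref{basic}(i) gives $\E M_r=2Rm(r)+O(1)$.

We compare the left side of \eqref{fin} with $2R\int_t^{t'}I_w(r)dr$. For $y\in A$ we apply the first bound in \eqref{phi} to the pair $u^f\le u$. By \eqref{loss2}, its first term contributes $O(\eps R)$. To its second term we apply \eqref{loss0}, with $e=\E(u-u^f)$.

Let $\chi=\kappa*\1_A$. Then $\kappa_w*\1_A\lesssim\chi$ for $w\le1$, and $P_r\chi\le e^{r/2}\chi$. Also $\langle\chi,e(r)\rangle\le\langle\chi,P_r\1_{A^c}\rangle\lesssim1$ for $r\le t'+1$, uniformly in $R$. Hence, when $sw^2\le1$,
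\[
\int_t^{t'}\big\langle\kappa_w*\1_A,\ P_{sw^2}e(r)-e(r+sw^2)\big\rangle dr\lesssim\int_t^{t'}\big(e^{sw^2/2}\langle\chi,e(r)\rangle-\langle\chi,e(r+sw^2)\rangle\big)dr\lesssim sw^2 .
\]
So the second term contributes $O(s^{3/2})=O(\eps^{-3/b})$.

For $y\notin A$ we use the second bound in \eqref{phi} and the same computation, with $e=\E u^f$ and $\chi=\kappa*\1_{A^c}$. This contributes $O(1)$. The total error is therefore $O(\eps R+\eps^{-3/b})$. Divide by $2R$, and let $w\to0$, $R\to\infty$ and $\eps\to0$, in this order. This proves \eqref{avg}.

\textbf{Step 2: a fixed time.} Let $1\le\lambda\le2$, and let $u'$ be the solution started from the constant $\lambda^a$, with the same noise. Then $u'\ge u$, and $S_{w/\lambda}u'(t)$ has the law of $u_w(\lambda^2t)$. The mean of $u'-u$ decreases at the rate $\lambda^{a+2}J(\lambda^2r)-J(r)$. By \eqref{phi}, \eqref{loss0} and \eqref{loss2},
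\[
\big|I_w(\lambda^2t)-w^{-a-2}\E\varphi(S_{1/\lambda}u_w(t))\big|\lesssim\eps+\eps^{-3/b}\sup_{t\le r\le t+sw^2}\big|\lambda^{a+2}J(\lambda^2r)-J(r)\big| .
\]
Next,
\[
\int_0^ng(S_{1/\lambda}f(x))dx=\lambda\int_0^{n/\lambda}g(\lambda^{-a}f(x))dx .
\]
Since $g$ is bounded and Lipschitz and $F$ vanishes near $0$, there is $\eps_1>0$ such that
\[
|\varphi(S_{1/\lambda}f)-\varphi(f)|\lesssim(\lambda-1)\big(\bar f(0)-\eps_1\big)_+ .
\]
By \eqref{loss2}, $w^{-a-2}\E\varphi(S_{1/\lambda}u_w(t))$ thus differs from $I_w(t)$ by $O(\lambda-1)$.

Only times to the right of $t$ have appeared, and $J$ is right-continuous. Therefore
\[
\lim_{t'\downarrow t}\ \limsup_{w\downarrow0}\ \sup_{t\le r\le t'}|I_w(r)-I_w(t)|=0 .
\]
Dividing \eqref{avg} by $t'-t$ and letting $t'\downarrow t$, we conclude that $I_w(t)\to c(\varphi)J(t)$. \qed

\end{document}
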